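\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Dc}{D_{\mathrm{coh}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\allowdisplaybreaks

\begin{document}
\title{The Price of Noncoherence in Wireless Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider acyclic relay networks of arbitrary size and topology, with Rayleigh block fading, coherence time $T$ and no channel state information. With channel knowledge, the generalized degrees of freedom (gDoF) of such a network equal a min-cut. We determine, up to universal constants, how much of this min-cut can be lost without it. Let each antenna hear at most $\Delta$ others, and let each route have at most $L$ hops. When all links have the same SNR-exponent, the largest ratio of the coherent to the noncoherent gDoF is $1+\Theta(\Delta\min\{1,L/T\})$. Thus the coherence time is in effect divided by the depth of the network. For arbitrary exponents and unrestricted depth, the largest ratio is $\Theta(\Delta)$ for every $T\ge2$. It follows that max-flow min-cut fails in noncoherent networks by an unbounded factor: even the noncoherent cut-set bound can exceed the gDoF by a factor of order $T$. Achievability uses train-scale quantize-map-forward with a random schedule. The converse holds for all codes. It shows that relays which jointly convey many streams must also convey information about their own fading, and that this information accumulates from hop to hop. Its main tool is an entropy form of the Kakeya maximal inequality.
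\end{abstract}

\section{Introduction}

Avestimehr, Diggavi and Tse \cite{ADT} showed that the capacity of any single-source Gaussian relay network is within a constant of the cut-set bound, provided that the destination knows the channels. The gDoF of a coherent network are therefore given by a min-cut. For a single noncoherent link in the block-fading model of \cite{MH}, Zheng and Tse \cite{ZT} found the cost of not knowing the channel. A $\Delta\times\Delta$ channel with $\Delta\le T/2$ keeps a fraction $1-\Delta/T$ of its coherent degrees of freedom. This suggests that a noncoherent network should behave like a coherent one once $T$ is large compared with the number of signals heard at an antenna. We show that this is false, and we find the correct condition.

Noncoherent networks have been solved only in special cases. For $T=1$ the capacity grows double logarithmically in the SNR \cite{Lap}. Networks with one relay were studied in \cite{KK,GY}, and MIMO and interference channels with unequal link strengths in \cite{SDmimo,SDic}. Our starting point is the work of Sebastian and Diggavi \cite{SD} on the two-relay diamond network. They introduced train-scale quantize-map-forward (TS-QMF), showed that it meets a noncoherent cut-set bound in gDoF, and posed general networks as an open problem.

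A relay of the diamond network hears only one transmitter. Dividing by a received pilot removes the fading from its observation. A relay that hears several transmitters cannot do this, since the ratios of the gains remain. Quantize-and-forward schemes then spend rate on carrying these ratios to the destination. This overhead has been studied for one hop followed by fronthaul links \cite{KSKS,Song1,Song2}. A cut-set bound does not see it, because all the nodes on one side of a cut are allowed to cooperate. The question is whether a better code could avoid the overhead, or strip it off at later relays.

Our contributions are the following.
\begin{enumerate}
\item We find the worst-case ratio of coherent to noncoherent gDoF over all networks with equal exponents, up to universal constants and simultaneously in $\Delta$, $L$ and $T$ (Theorem~\ref{thm:main}). The coherent gDoF are guaranteed approximately if and only if $T\gg L\Delta$.
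\item We give a lower bound on the gDoF of every acyclic network with arbitrary exponents, which does not depend on the number of nodes (Theorem~\ref{thm:ach}). Its factor $O(\Delta)$ is the best possible for every $T$ (Corollary~\ref{cor:general}).
\item We prove a tradeoff between the information that a set of relays conveys about the data and the information that they convey about their fading (Theorem~\ref{thm:hop}). It gives a converse for deep networks (Theorem~\ref{thm:butterfly}).
\item We deduce that the noncoherent cut-set bound can be loose by a factor of order $T$ (Corollary~\ref{cor:cutset}).
\end{enumerate}

Losses that grow with depth are familiar in coherent networks, where quantization noise accumulates \cite{KOE}. The cut-set bound is also known to be loose for Gaussian networks \cite{WO}. Those gaps are bounded in the SNR, whereas ours multiplies $\log\mathsf{SNR}$. Our achievability proof combines known ingredients: the scaling of \cite{SD}, noisy network coding \cite{NNC}, and random activation as in radio networks \cite{BGI}. Approximation factors that depend on the degree already appear in \cite{ADT}.

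The main new work is in the converse. The usual tool without transmitter channel knowledge is the statistical equivalence of receivers, as in \cite{VV}. It is not sufficient here. A relay can report a bounded number of bits about its fading at no cost in gDoF, and given these bits the relays are no longer equivalent. Aligned image sets \cite{DJ} handle such situations when the fading has a bounded joint density across symbols, which block fading does not have. We observe instead that, as one fading coordinate varies, the received block moves along a line in $\R^{2T}$. The Kakeya maximal inequality limits how much a family of lines can overlap, and this is the estimate that we need. Entropy versions of the arithmetic Kakeya problem appear in \cite{GR}, and the passage from norm inequalities to entropy inequalities is the duality of \cite{CCE}.

We use the endpoint Kakeya maximal inequality in all dimensions, from the recent preprint \cite{Kak}, as a black box. The lower bounds in Theorem~\ref{thm:main} and its corollaries rest on it. We also carry through the proof an older estimate \cite{Drury,Wolff}. For $\Delta\ge3$, that estimate alone shows that $T\gg L\Delta$ is necessary and that the cut-set bound is not tight.

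Section~\ref{sec:model} describes the model. Section~\ref{sec:results} states the results and explains the ideas of the proofs, which are given in full in Section~\ref{sec:proofs}. Section~\ref{sec:conc} concludes. The entropy form of the Kakeya inequality is derived in the Appendix.

\section{Notation and system model}\label{sec:model}

\subsection{Notational Conventions}

We write $P$ for the SNR, and logarithms are to base 2. We identify $\C^T$ with $\R^{2T}$, and $\fl{v}$ is the result of rounding down every real coordinate of $v$. The Euclidean norm is $|v|$ and the maximum norm is $|v|_\infty$. Discrete and differential entropies are $H$ and $h$. We write $\lambda_{>a}$ for $(\lambda_c)_{c>a}$, and similarly for other ranges. Constants in $O(\cdot)$ terms inside proofs never depend on $P$, on the code or on its length.

\subsection{System Model}

A network is a finite directed acyclic graph of full-duplex nodes, with one source and one destination. Each node has finitely many transmit and receive antennas. A link $a\to b$ joins a transmit antenna $a$ to a receive antenna $b$ and has an SNR-exponent $\gamma_{ba}>0$. In a block of $T\ge2$ symbols, antenna $b$ receives the row vector
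\begin{equation}
y_b=\sum_{a:\,a\to b}g_{ba}x_a+z_b,\qquad g_{ba}\sim\CN(0,P^{\gamma_{ba}}),\quad z_b\sim\CN(0,I_T).
\end{equation}
All gains and noises are independent, within and across blocks, and no node is told the gains. Each transmit antenna has unit average power. A relay may use all symbols that it has already received, including those of the current block, and may use private randomness. This is the model of \cite{SD} on a general graph.

The \emph{in-degree} is the largest number of links entering one receive antenna. The \emph{depth} is the largest number of links on a route from the source to the destination. We let $\kappa$ be the ratio of the largest exponent to the smallest.

The gDoF $D$ are the limit of the capacity per symbol divided by $\log P$. We do not assume that the limit exists: our lower bounds hold for the lower limit and our upper bounds for the upper limit.

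A cut is a set $\Omega$ of nodes that contains the source but not the destination. A \emph{matching} is a set of links no two of which share an antenna, and its weight is the sum of their exponents. Let $\mu(\Omega)$ be the largest weight of a matching from $\Omega$ to $\Omega^c$. By the Cauchy--Binet formula and (\ref{eq:det}) below, $\mu(\Omega)$ is the prelog of the coherent MIMO channel across the cut. Hence the coherent gDoF are \cite{ADT}
\begin{equation}
\Dc=\min_\Omega\mu(\Omega),
\end{equation}
and $D\le\Dc$. We only consider networks with $\Dc>0$. We write $\bar D$ for the prelog of the noncoherent cut-set expression
\begin{equation}\label{eq:cutset}
\frac1T\sup_{p(X)}\min_\Omega I(X_\Omega;Y_{\Omega^c}\mid X_{\Omega^c}),
\end{equation}
where $X$ and $Y$ are the inputs and outputs in one block. Revealing the gains to the receivers shows that $\bar D\le\Dc$.

\section{Main Results}\label{sec:results}

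\subsection{The Price of Noncoherence}

Let $\Phi(\Delta,L,T)$ be the supremum of $\Dc/D$ over all networks with equal exponents, in-degree at most $\Delta$, depth at most $L$ and coherence time $T$.

\begin{thm}\label{thm:main}
For all $\Delta\ge2$, $L\ge1$ and $T\ge2$,
\begin{equation}\label{eq:main}
1+(\Delta-1)\frac{L}{L+10T}\;\le\;\Phi(\Delta,L,T)\;\le\;\frac{T}{T-1}\Big(1+4(\Delta-1)\min\Big\{1,\frac{L}{T-1}\Big\}\Big).
\end{equation}
In particular, $\Phi-1$ lies between $1/11$ and $18$ times $(\Delta-1)\min\{1,L/T\}$.
\end{thm}
\begin{IEEEproof}
The upper bound is Theorem~\ref{thm:ach} with $\kappa=1$. The lower bound is Theorem~\ref{thm:butterfly}(a). The last sentence follows from $T-1\ge T/2$.
\end{IEEEproof}

\noindent\textbf{Discussion:} For $L=1$, the theorem gives the order of the Zheng--Tse loss. For a general network, $T$ is replaced by $T/L$. Table~\ref{tab:regimes} lists the three regimes.

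\begin{table}[h]
\centering
\caption{Worst-case behavior of networks with equal exponents.}\label{tab:regimes}
\begin{tabular}{|l|l|l|}
\hline
Regime & Worst-case $D/\Dc$ & Order-optimal scheme\\
\hline\hline
$T\ge L\Delta$ & $1-\Theta(L\Delta/T)$ & TS-QMF on all links of a maximum flow\\
\hline
$L\le T\le L\Delta$ & $\Theta(T/(L\Delta))$ & TS-QMF on a random fraction of these links\\
\hline
$T\le L$ & $\Theta(1/\Delta)$ & Discard every block with a collision\\
\hline
\end{tabular}
\end{table}

\subsection{Achievability for Arbitrary Networks}

\begin{thm}\label{thm:ach}
Every network with in-degree at most $\Delta$, depth at most $L$ and arbitrary exponents satisfies
\begin{equation}\label{eq:ach}
\frac{\Dc}{D}\le\frac{T}{T-1}\min\Big\{4\Delta-3,\ \ \kappa\Big(1+\frac{4\kappa L(\Delta-1)}{T-1}\Big)\Big\}.
\end{equation}
If $\kappa=1$ and $T>\Delta$, then also $D\ge(1-\Delta/T)\Dc/\Delta$ and $\bar D\ge(1-\Delta/T)\Dc$.
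\end{thm}
\begin{IEEEproof}[Proof idea]
Each active antenna sends one pilot, and each listening antenna divides by the received pilot and quantizes. A listener that hears $k$ active antennas is left with $k-1$ unknown ratios, which the destination must learn. If links are active with probability $p$, the data rate is of order $pT$ per route and the overhead is of order $p^2L\Delta$. Optimizing over $p$ gives the second term of the minimum. The first term comes from listening only when $k=1$. The proof is in Section~\ref{sec:ach}.
\end{IEEEproof}

\subsection{A Converse Beyond the Cut-Set Bound}

We first treat one hop. A transmitter with $\Delta$ antennas sends $X=(X_1,\dots,X_B)$ over $B$ blocks, where $X_i\in\C^{\Delta\times T}$ and $\sum_i\E\|X_i\|_F^2\le B\Delta T$. Receiver $j\in\{1,\dots,\Delta\}$ observes
\begin{equation}
Y_{j,i}=\sqrt P\,g_{j,i}X_i+Z_{j,i},\qquad i=1,\dots,B.
\end{equation}
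The rows $g_{j,i}\sim\CN(0,I_\Delta)$ and $Z_{j,i}\sim\CN(0,I_T)$ are independent of each other and of $X$. Write $G_j$ and $Y_j$ for the sequences over $i$. Let $U_j$ be the output of an arbitrary channel with input $(G_j,Y_j)$, these $\Delta$ channels acting independently. In a network, $U_j$ will be everything that the destination hears from receiver $j$.

\begin{thm}\label{thm:hop}
For every $\epsilon>0$ there is $c=c(\Delta,T,\epsilon)$ such that, for all $P\ge1$, all $B$ and all integers $1\le k\le2\Delta$,
\begin{equation}\label{eq:hop}
I(X;U_1,\dots,U_\Delta)\le B(k+\theta\Delta)T\log P+\Big(1+\frac{2T}{k}\Big)\sum_{j=1}^{\Delta}I(G_j;U_j\mid X)+B(\epsilon\log P+c).
\end{equation}
The inequality holds with $\theta=0$ by Theorem~\ref{thm:kakeya}(ii), and with $\theta=1/2$ by Theorem~\ref{thm:kakeya}(i) alone.
\end{thm}
\begin{IEEEproof}[Proof idea]
A genie reveals $k$ random combinations of the rows of $X$, at a cost of $k$ streams. The information in $U_j$ about $G_j$ is shared among the directions of these combinations, so one direction carries at most a $1/k$ fraction of it. The Kakeya inequality along that direction shows that $U_j$ says little about $X$ beyond what the genie has revealed. See Section~\ref{sec:hop}.
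\end{IEEEproof}

Take $k\approx r/2$ in (\ref{eq:hop}). For $2\le r\le T/2$, it shows that conveying $r$ streams requires conveying order $r^2$ fading coefficients per block. This is the order of the overhead of training $r$ antennas and forwarding the estimates of $r$ receivers.

The \emph{butterfly network} $\mathcal B(\Delta,L)$ has layers $0,\dots,L$. Each layer has $w=\Delta^L$ positions, labeled by the words of length $L$ over $\{1,\dots,\Delta\}$. The positions of layer $0$ are the antennas of the source, and those of layer $L$ are the antennas of the destination. Every other position is a single-antenna relay. A position in layer $l$ hears, with exponent $1$, the $\Delta$ positions in layer $l-1$ whose labels agree with its own outside the $l$-th letter.

The $w$ routes with constant label are disjoint, and the source has $w$ antennas. Hence $\Dc=w$.

\begin{thm}\label{thm:butterfly}
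The following hold for $\mathcal B(\Delta,L)$.
\begin{enumerate}
\item[(a)] If $\Delta\ge2$, then $\displaystyle\frac{\Dc}{D}\ge1+(\Delta-1)\frac{L}{L+10T}$.
\item[(b)] If $\Delta\ge3$, then $\displaystyle\frac{D}{\Dc}\le1-\frac16\cdot\frac{(L-1)\Delta}{L\Delta+14T}$. This part does not use \cite{Kak}.
\end{enumerate}
\end{thm}
\begin{IEEEproof}[Proof idea]
The receivers of a common group of transmitters have disjoint sets of descendant relays, so Theorem~\ref{thm:hop} applies at every hop. The fading information added at one hop is part of the load of the next hop. The last hop must carry all of it, together with the message. See Section~\ref{sec:recursion}.
\end{IEEEproof}

\subsection{Consequences}

\begin{cor}[Failure of max-flow min-cut]\label{cor:cutset}
Let $2\le\Delta\le T/2$. The supremum of $\bar D/D$ over the networks that define $\Phi(\Delta,L,T)$ lies between $\Phi/2$ and $\Phi$. In particular, for $T\ge4$ the ratio $\bar D/D$ of $\mathcal B(\fl{T/2},L)$ has lower limit at least $\fl{T/2}/2$ as $L\to\infty$.
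\end{cor}
\begin{IEEEproof}
Theorem~\ref{thm:ach} gives $\Dc/2\le\bar D\le\Dc$. Apply Theorem~\ref{thm:butterfly}(a).
\end{IEEEproof}

The lower bound on $\bar D$ uses independent inputs. For these, the cut values in the modified bound of \cite[Appendix~F]{SD} are at least those in (\ref{eq:cutset}), since their positive entropy terms are conditioned on fewer inputs. So the modified bound is loose by at least the same factor. Using Theorem~\ref{thm:butterfly}(b) in place of (a) still gives $D<\bar D$ when $\Delta\ge3$, $T>6\Delta$ and $L$ is large.

\begin{cor}[Long blocks versus deep networks]\label{cor:limits}
For every $\Delta\ge2$,
\[
\lim_{L\to\infty}\lim_{T\to\infty}\Phi(\Delta,L,T)=1,\qquad\lim_{T\to\infty}\lim_{L\to\infty}\Phi(\Delta,L,T)=\Delta .
\]
\end{cor}
\begin{IEEEproof}
The first limit follows from (\ref{eq:main}). The function $\Phi$ is nondecreasing in $L$. For $T>\Delta$, its limit in $L$ is at least $\Delta$ by (\ref{eq:main}) and at most $\Delta T/(T-\Delta)$ by Theorem~\ref{thm:ach}.
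\end{IEEEproof}

\begin{cor}[Arbitrary exponents]\label{cor:general}
Fix $\Delta\ge2$ and $T\ge2$. The supremum of $\Dc/D$ over all networks with in-degree at most $\Delta$ lies between $\Delta$ and $(4\Delta-3)T/(T-1)$. This remains true if every node, including the source and the destination, has a single antenna.
\end{cor}
\begin{IEEEproof}
The upper bound is (\ref{eq:ach}). For the lower bound, make layers $0$ and $L$ of $\mathcal B(\Delta,L)$ into single-antenna relays. Join a new source to each node of layer $0$. Join layer $L$ to a new destination through a binary tree of relays. Give all new links exponent $w$.

Every cut is crossed by a new link or by all $w$ disjoint routes, so $\Dc\ge w$. The source and the destination of $\mathcal B(\Delta,L)$ can simulate the new parts, so $D$ does not increase. Now let $L\to\infty$ in Theorem~\ref{thm:butterfly}(a).
\end{IEEEproof}

\section{Details of the proofs}\label{sec:proofs}

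\subsection{Mathematical Preliminaries}

\begin{lem}\label{lem:round}
There is a constant $c_m$ with the following properties.
\begin{enumerate}
\item[(a)] If $V\in\Z^m$ and $\tilde V\in\R^m$ is a function of $C$, then $H(V\mid C)\le(m+1)\E\log(1+|V-\tilde V|)+c_m$.
\item[(b)] If $\xi\in\R^m$ and $\sigma\ge1$, then $H(\fl{\sigma\xi})\le m\log\sigma+(m+1)\E\log(1+|\xi|)+c_m$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
For (a), bound the entropy by the cross entropy with the distribution on $\Z^m$ proportional to $(1+|v-\fl{\tilde V}|)^{-m-1}$. For (b), apply (a) to $\fl{\xi}$. Given $\fl{\xi}$, the vector $\fl{\sigma\xi}$ takes at most $(3\sigma)^m$ values.
\end{IEEEproof}

Let $F$ be a square matrix of independent entries, each of which is zero or circularly symmetric Gaussian, with nonzero diagonal entries. Then
\begin{equation}\label{eq:det}
\E\log|\det F|\ge\sum_i\E\log|F_{ii}|.
\end{equation}
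Indeed, $\det F=F_{11}\det F'+\beta$, where $F'$ omits the first row and column, and neither $F'$ nor $\beta$ involves $F_{11}$. Averaging over the phase of $F_{11}$ with Jensen's formula gives $\E\log|\det F|\ge\E\log|F_{11}|+\E\log|\det F'|$. Induction gives (\ref{eq:det}).

We use the noisy network coding bound \cite[Theorem~1]{NNC}, with blocks of length $T$ as symbols. Let $Q$ be a time-sharing variable, let the inputs be independent given $Q$, and let $\hat Y$ be the quantized outputs. A rate $R$ per symbol is achievable if, for all cuts $\Omega$,
\begin{equation}\label{eq:nnc}
TR<I(X_\Omega;\hat Y_{\Omega^c},Y_{\mathrm d}\mid X_{\Omega^c},Q)-I(Y_\Omega;\hat Y_\Omega\mid X,\hat Y_{\Omega^c},Y_{\mathrm d},Q),
\end{equation}
where $Y_{\mathrm d}$ is the output at the destination. As in \cite{NNC,SD}, the bound applies to Gaussian networks with power constraints.

For a function $f$ on $\R^{m+1}$ and a unit vector $\omega$, let $f^*_\delta(\omega)$ be the supremum of the averages of $|f|$ over tubes of length $1$, radius $\delta$ and direction $\omega$.

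\begin{thm}[Kakeya maximal inequality]\label{thm:kakeya}
Let $m\ge1$. For every $\epsilon>0$ there is $C$ such that, for all $f$ and all $0<\delta<1$,
\begin{equation}\label{eq:kakeya}
\|f^*_\delta\|_{L^q(S^m)}\le C\,\delta^{-(m+1-q)/q-\epsilon}\,\|f\|_{L^q(\R^{m+1})},
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $q=(m+2)/2$, by \cite{Drury,Wolff};
\item[(ii)] $q=m+1$, by \cite[Section~5, estimate (5.2)]{Kak}.
\end{enumerate}
\end{thm}

The estimate in \cite{Kak} has a power of $\log(2/\delta)$ in place of $\delta^{-\epsilon}$. We need the following consequence for sequences with arbitrary dependence between blocks.

\begin{lem}\label{lem:entropic}
Suppose that (\ref{eq:kakeya}) holds for $q$, and let $\epsilon>0$. Let $u_i,o_i\in\R^m$ and $t_i\in[0,1]$, for $i=1,\dots,B$, be jointly distributed with an arbitrary random variable $C$, and suppose that $\E\log(1+|u_i|)<\infty$. Write $o+tu$ for the sequence $(o_i+t_iu_i)_i$. Then
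\begin{align}
H(\fl u\mid C)\le{}&H(\fl{o+tu}\mid t,C)-q\,h(t\mid o,u,C)\nonumber\\
&+(m+1-q+\epsilon)\sum_{i=1}^B\E\log(1+|\fl{u_i}|)+Bc,\label{eq:entropic}
\end{align}
where $c$ depends only on $m$, $q$ and $\epsilon$.
\end{lem}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\subsection{Achievability Scheme}\label{sec:ach}

A \emph{schedule} $Q$ consists of a set of active transmit antennas and a set $J$ of listening receive antennas, each of which hears at least one active antenna. An active antenna $a$ sends $x_a=(1,s_a)$, with independent $s_a\sim\CN(0,I_{T-1})$. The other antennas are silent.

For $b\in J$, let $a^*$ be the strongest active antenna heard by $b$. Let $\nu_b$ be the sum of the exponents from the other active antennas to $b$. Split $y_b=(y_b^0,y_b')$ into its first symbol and the rest. Following the scaling idea of \cite{SD}, set
\begin{equation}
\hat y_b=\fl{\xi_by_b'},\qquad\xi_b=P^{\gamma_{ba^*}/2}/y_b^0 .
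\end{equation}
For $b\notin J$, let $\hat y_b$ be constant.

\begin{lem}\label{lem:ts}
Fix a schedule. For every $b\in J$,
\begin{equation}\label{eq:tsnoise}
H(\hat y_b\mid X)\le\nu_b\log P+O(1).
\end{equation}
Let $S$ be a set of transmit antennas. Let $M$ be a matching of weight $\gamma(M)$ from active antennas in $S$ to a set $J_M\subseteq J$. Then
\begin{equation}\label{eq:tsinfo}
I(X_S;\hat y_{J_M}\mid X_{S^c})\ge\Big((T-1)\gamma(M)-\sum_{b\in J_M}\nu_b\Big)\log P-O(1).
\end{equation}
\end{lem}
\begin{IEEEproof}
The variable $y_b^0$ is Gaussian with variance of order $P^{\gamma_{ba^*}}$. Hence $\E\bigl|\log|\xi_b|\bigr|=O(1)$. With the sum running over the other active antennas heard by $b$,
\[
\xi_by_b'=P^{\gamma_{ba^*}/2}s_{a^*}+\sum_{a\ne a^*}\xi_bg_{ba}(s_a-s_{a^*})+\xi_b(z_b'-z_b^0s_{a^*}).
\]
Lemma~\ref{lem:round}(b) gives $H(\fl{\xi_bg_{ba}})\le\gamma_{ba}\log P+O(1)$. These rounded coefficients and $X$ determine $\hat y_b$ up to an error whose logarithmic moment is $O(1)$. So Lemma~\ref{lem:round}(a) gives (\ref{eq:tsnoise}).

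Next, condition on all gains, all noises, and all inputs other than those at the tails of $M$. This fixes every $\xi_b$. In each of the $T-1$ data symbols, the vector $(\xi_by_b')_{b\in J_M}$ is an affine function of the matched inputs. Its matrix is $\mathrm{diag}(\xi_b)F$, where $F$ has the gains of $M$ on its diagonal. We have $H(\fl V)\ge h(V)$ for any random vector $V$. Therefore, by (\ref{eq:det}),
\[
H(\hat y_{J_M}\mid X_{S^c})\ge(T-1)\,\E\log|\det(\mathrm{diag}(\xi_b)F)|^2-O(1)\ge(T-1)\gamma(M)\log P-O(1).
\]
Subtracting (\ref{eq:tsnoise}) for each $b\in J_M$ gives (\ref{eq:tsinfo}).
\end{IEEEproof}

Let the schedule be random, and let $\mu_Q(\Omega)$ be the largest weight of a matching from active antennas in $\Omega$ to listening antennas in $\Omega^c$. The subtracted term in (\ref{eq:nnc}) is at most the sum of $H(\hat y_b\mid X,Q)$ over the antennas $b$ in $\Omega$. These antennas are distinct from those of the matching, so Lemma~\ref{lem:ts} gives
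\begin{equation}\label{eq:rate}
TD\ge(T-1)\min_\Omega\E\,\mu_Q(\Omega)-\E\sum_{b\in J}\nu_b .
\end{equation}
In the diamond network every relay has $\nu_b=0$. We now make two choices of schedule for a general network.

\subsubsection{Discarding collisions}
Activate each transmit antenna independently with probability $1/\Delta$. Let $J$ consist of the antennas that hear exactly one active antenna, so that $\nu_b=0$ on $J$. A given link has an active tail and a listening head with probability at least
\[
\frac1\Delta\Big(1-\frac1\Delta\Big)^{\Delta-1}\ge\frac1{4\Delta-3}.
\]
This is checked directly for $\Delta\le2$, and follows from $e\Delta\le4\Delta-3$ for $\Delta\ge3$. Applying it to a maximum-weight matching gives $\E\mu_Q(\Omega)\ge\mu(\Omega)/(4\Delta-3)$. With (\ref{eq:rate}), this proves the first bound in (\ref{eq:ach}).

\subsubsection{Forwarding collisions}
Let the exponents lie in $[\gamma,\kappa\gamma]$. Let $r$ be the largest number of routes from the source to the destination that share no antenna. By Menger's theorem, removing some $r$ antennas disconnects the source from the destination. Let $\Omega$ be the set of nodes that remain reachable from the source. Every link leaving $\Omega$ uses a removed antenna, so $\Dc\le\mu(\Omega)\le r\kappa\gamma$.

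Fix $r$ such routes. Select each of their links independently with probability $p$. The tail of a selected link is active, its head listens, and no other antenna is used. Every route crosses every cut, so $\E\mu_Q(\Omega)\ge pr\gamma$. There are at most $rL$ heads, and each satisfies $\E[\nu_b\mathbf 1_{b\in J}]\le p^2(\Delta-1)\kappa\gamma$. Thus (\ref{eq:rate}) gives
\[
TD\ge(T-1)\,r\gamma\,p(1-xp),\qquad x=\frac{\kappa L(\Delta-1)}{T-1}.
\]
Take $p=1$ if $x\le1/2$, and $p=1/(2x)$ otherwise. In both cases $p(1-xp)\ge1/(1+4x)$. This proves the second bound in (\ref{eq:ach}).

\subsubsection{Equal exponents}
Let all exponents equal $\gamma$, and let $T>\Delta$. Then $\nu_b\le(\Delta-1)\gamma$ for every schedule. With all antennas active, (\ref{eq:tsinfo}) shows that each cut in (\ref{eq:cutset}) has value at least $(T-\Delta)\mu(\Omega)\log P-O(1)$. So $\bar D\ge(1-\Delta/T)\Dc$.

Finally, activate all links of the $r$ routes. Send independent messages along the routes by decode-and-forward, with different links carrying different messages at any one time. Each head decodes all of the at most $\Delta$ codewords that it hears. This is a multiple-access channel. By (\ref{eq:tsinfo}) with a single link as $M$, each of its rate constraints allows a sum of at least $(T-\Delta)\gamma\log P-O(1)$ per block. Every route therefore carries $(1-\Delta/T)\gamma/\Delta$ gDoF. Since $r\gamma\ge\Dc$, this completes the proof of Theorem~\ref{thm:ach}.

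\subsection{Proof of Theorem \ref{thm:hop}}\label{sec:hop}

Set $m=2T$. Take $q=2T+1$ for $\theta=0$, and $q=T+1$ for $\theta=1/2$. In both cases
\begin{equation}\label{eq:q}
q-1\le2T,\qquad(m+1-q)/2=\theta T.
\end{equation}

\subsubsection{The genie}
Regard $\C^\Delta$ as $\R^{2\Delta}$. For each block $i$, draw a uniformly random real orthonormal basis $e_{i,1},\dots,e_{i,2\Delta}$, independently of everything else. Let $E$ denote all these bases. We omit the block index from now on, and products such as $e_aX$ are taken block by block. Define
\[
A_a=\fl{\sqrt P\,e_aX},\qquad S_a=(E,A_1,\dots,A_a),\qquad S_0=E.
\]
Lemma~\ref{lem:round}(b), the power constraint and Jensen's inequality give
\[
H(A_a)\le BT\log P+O(B),\qquad\sum_i\E\log(1+|A_{a,i}|)\le\frac B2\log P+O(B).
\]
The variable $S_k$ is a function of $(X,E)$, and the $U_j$ are independent given $(X,E)$. Hence
\begin{equation}\label{eq:genie}
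I(X;U_1,\dots,U_\Delta)\le BkT\log P+\sum_jI(X;U_j\mid S_k)+O(B).
\end{equation}
Fix one receiver and drop the index $j$. Put $N=I(G;U\mid X)$, which we may assume finite. It suffices to prove that, for every $\epsilon>0$,
\begin{equation}\label{eq:single}
I(X;U\mid S_k)\le\Big(1+\frac{2T}k\Big)N+B(\theta T+\epsilon)\log P+O(B).
\end{equation}
Summing (\ref{eq:single}) over the receivers, with $\epsilon/\Delta$ in place of $\epsilon$, then gives (\ref{eq:hop}).

\subsubsection{Choosing a direction}
In each block, write $g=\sum_c\lambda_ce_c$. The coordinates $\lambda_c$ of all blocks are i.i.d. real Gaussians of variance $1/2$, independent of $(X,E)$. Given $E$, knowing $\lambda$ is the same as knowing $G$. Define
\[
N_c=I(\lambda_c;U\mid X,E,\lambda_{>c}),\qquad c=1,\dots,2\Delta .
\]
The chain rule gives $\sum_cN_c=N$. So there is an index $a\le k$ with $N_a\le N/k$. Fix it, and write $S=S_{a-1}$. Since $S_k$ is a function of $(X,E)$,
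\begin{equation}\label{eq:step0}
I(X;U\mid S_k)\le I(X;U\mid S_a)=I(X;U\mid S)-H(A_a\mid S)+H(A_a\mid S,U).
\end{equation}
Let $V=\fl{\sqrt P\,gX}$. We compare each of the three terms on the right with entropies of $V$.

\subsubsection{The first term}
Since $G$ is independent of $(X,S)$,
\[
I(X;U\mid S)\le I(X;U\mid G,S)\le I(V;U\mid G,S)+I(X;Y\mid V,G,S).
\]
The last step uses that $U$ is generated from $(G,Y)$. Each coordinate of $Y-V$ has a bounded second moment. Thus $I(X;Y\mid V,G,S)\le h(Y-V)-h(Z)=O(B)$, and
\begin{equation}\label{eq:step1}
I(X;U\mid S)\le H(V\mid G,S)-H(V\mid G,S,U)+O(B).
\end{equation}

\subsubsection{The second term}
In each block, write $\sum_{c\ge a}\lambda_ce_c=\varrho e'$, with $\varrho>0$ and $|e'|=1$. Let $A'=\fl{\sqrt P\,e'X}$. In each block, $V$ is within distance $\sqrt m\,(1+\varrho+\sum_{c<a}|\lambda_c|)$ of $\varrho A'+\sum_{c<a}\lambda_cA_c$. Lemma~\ref{lem:round}(a) therefore gives
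\[
H(V\mid G,S)\le H(A'\mid e_{<a},e',A_{<a})+O(B).
\]
Given $(X,e_{<a})$, the vectors $e'$ of the different blocks are independent, and each is uniform on the unit sphere orthogonal to $e_{<a}$. The same is true of $e_a$. The entropy on the right therefore equals $H(A_a\mid e_{\le a},A_{<a})$. This is $H(A_a\mid S)$, because $e_{>a}$ is independent of $X$ given $e_{\le a}$. Hence
\begin{equation}\label{eq:step2}
H(V\mid G,S)\le H(A_a\mid S)+O(B).
\end{equation}

\subsubsection{The third term}
Let $C=(S,U,\lambda_{>a})$. Since $A_{\le a}$ is a function of $(X,E)$,
\begin{equation}\label{eq:k1}
H(A_a\mid S,U)-H(A_a\mid C)\le I(X,U;\lambda_{>a}\mid E)=\sum_{c>a}N_c .
\end{equation}
Apply Lemma~\ref{lem:entropic} with
\[
u=\sqrt P\,e_aX,\qquad t=\lambda_a-\fl{\lambda_a},\qquad o=\fl{\lambda_a}\,u+\sqrt P\sum_{c>a}\lambda_ce_cX .
\]
Then $\fl u=A_a$, and $\fl{o+tu}$ equals
\[
V'=\Big\lfloor\sqrt P\sum_{c\ge a}\lambda_ce_cX\Big\rfloor .
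\]
Both $H(\fl{\lambda_a})$ and $|h(\lambda_a)|$ are $O(B)$. The pair $(o,u)$ is a function of $(X,\fl{\lambda_a},C)$, and $I(\lambda_a;X,C)=N_a$. Thus
\[
h(t\mid o,u,C)\ge h(\lambda_a\mid X,C,\fl{\lambda_a})\ge h(\lambda_a)-N_a-H(\fl{\lambda_a})=-N_a-O(B).
\]
Also, $H(V'\mid t,C)\le H(V'\mid\lambda_a,C)+H(\fl{\lambda_a})$. By (\ref{eq:entropic}) and (\ref{eq:q}),
\begin{equation}\label{eq:k2}
H(A_a\mid C)\le H(V'\mid\lambda_a,C)+qN_a+B(\theta T+\epsilon)\log P+O(B).
\end{equation}
Next we add $\lambda_{<a}$ to the conditioning. Since $V'$ and $A_{<a}$ are functions of $(X,E,\lambda_{\ge a})$,
\begin{equation}\label{eq:k3}
H(V'\mid\lambda_a,C)-H(V'\mid G,S,U)\le I(X,U;\lambda_{<a}\mid E,\lambda_{\ge a})=\sum_{c<a}N_c .
\end{equation}
In each block, $V'$ is within distance $\sqrt m\,(2+\sum_{c<a}|\lambda_c|)$ of $V-\sum_{c<a}\lambda_cA_c$. So $H(V'\mid G,S,U)\le H(V\mid G,S,U)+O(B)$ by Lemma~\ref{lem:round}(a). Adding (\ref{eq:k1}), (\ref{eq:k2}) and (\ref{eq:k3}) now gives
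\begin{equation}\label{eq:step3}
H(A_a\mid S,U)\le H(V\mid G,S,U)+N+(q-1)N_a+B(\theta T+\epsilon)\log P+O(B).
\end{equation}

Substitute (\ref{eq:step1}), (\ref{eq:step2}) and (\ref{eq:step3}) into (\ref{eq:step0}). All the entropies are finite, and they cancel. Since $(q-1)N_a\le2TN/k$, we obtain (\ref{eq:single}). This proves Theorem~\ref{thm:hop}.

\subsection{Proof of Theorem \ref{thm:butterfly}}\label{sec:recursion}

\subsubsection{A recursion over the layers}
Fix a code with $n$ blocks. For a word $v$ of length $l\le L-1$, let $X_v$ be everything sent by the positions of layer $l$ whose labels begin with $v$. Let $U_v$ be everything received by the destination antennas whose labels begin with $v$. Define
\[
F_l=\sum_{|v|=l}I(X_v;U_v),
\]
where $|v|$ is the length of $v$.

Let $|v|=l\le L-2$. The positions that send $X_v$ form $\Delta^{L-l-1}$ groups of size $\Delta$. For each letter $j$, each group is heard by exactly one position of layer $l+1$ with prefix $vj$, and that position hears nothing else. Let $G_{vj}$ denote the normalized gains into these positions. In all later hops, a position with prefix $vj$ hears only positions with prefix $vj$. This has two consequences.

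First, $X_v$ and $(U_{vj})_j$ are as in Theorem~\ref{thm:hop}, where each pair of a group and a block counts as one of $n\Delta^{L-l-1}$ blocks. Second, $(X_v,G_{vj})-X_{vj}-U_{vj}$ is a Markov chain. Hence
\begin{align*}
I(X_v;U_v)+\sum_jI(G_{vj};U_{vj}\mid X_v)&\le\sum_jI(X_v,G_{vj};U_{vj})\\
&\le\sum_jI(X_{vj};U_{vj}),
\end{align*}
where the first step uses the independence of the $U_{vj}$ given $X_v$. Summing over $v$ shows that the total fading information at this hop is at most $F_{l+1}-F_l$. In particular, $F_l\le F_{l+1}$.

Put $B=nw/\Delta$. Summing (\ref{eq:hop}) over $v$ gives
\begin{equation}\label{eq:Frec}
F_l\le B(k+\theta\Delta)T\log P+\Big(1+\frac{2T}k\Big)(F_{l+1}-F_l)+B(\epsilon\log P+c).
\end{equation}
The last hop consists of $B$ uses of the noncoherent $\Delta\times\Delta$ channel. By \cite{ZT}, the prelog of this channel per symbol is
\[
r^*=\Delta^*\Big(1-\frac{\Delta^*}T\Big),\qquad\Delta^*=\min\{\Delta,\fl{T/2}\}.
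\]
Hence $F_{L-1}\le BT(r^*+o(1))\log P$. Finally, Fano's inequality bounds the rate by $F_0/(nT)$, up to a term that vanishes with $1/n$ and the error probability.

Choose a sequence of SNRs and codes that attains the upper limit defining $D$. Pass to a subsequence on which every $F_l/(BT\log P)$ converges, to $r_l$ say. Since $\epsilon$ is arbitrary, we obtain
\begin{gather}
D/\Dc\le r_0/\Delta,\qquad r_0\le r_1\le\dots\le r_{L-1}\le r^*,\label{eq:ends}\\
r_{l+1}-r_l\ge\frac{k}{k+2T}\,(r_l-k-\theta\Delta)\qquad(0\le l\le L-2,\ \ 1\le k\le2\Delta).\label{eq:rec}
\end{gather}

\subsubsection{Part (a)}
Take $\theta=0$. We have $r^*\le\min\{\Delta,T/4\}$. We also have $1/r^*\ge1/\Delta+1/T$. Indeed, if $\Delta^*=\Delta$, then $1/r^*=1/\Delta+1/(T-\Delta)$. Otherwise $1/\Delta<2/T$ and $1/r^*\ge4/T$.

If $r_0\le1$, then $\Dc/D\ge\Delta$ and we are done. Otherwise $r=r_l>1$ for each $l$. Let $k$ be an integer nearest to $r/2$. Then $1\le k\le r\le\min\{\Delta,T/4\}$, and $k(r-k)\ge(r^2-1)/4\ge r(r-1)/4$. So (\ref{eq:rec}) gives
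\[
r_{l+1}\ge r\Big(1+\frac{r-1}{9T}\Big).
\]
Rearranging,
\[
1-\frac1{r_{l+1}}\ge\Big(1-\frac1{r_l}\Big)\frac{9T+r}{9T+r-1}\ge\Big(1-\frac1{r_l}\Big)\Big(1+\frac1{10T}\Big).
\]
At the last layer,
\[
1-\frac1{r_{L-1}}\le1-\frac1\Delta-\frac1T\le\Big(1-\frac1\Delta\Big)\Big(1+\frac1{10T}\Big)^{-1}.
\]
Combining these and using Bernoulli's inequality,
\[
1-\frac1{r_0}\le\Big(1-\frac1\Delta\Big)\Big(1+\frac1{10T}\Big)^{-L}\le\Big(1-\frac1\Delta\Big)\frac{10T}{L+10T}.
\]
This is the same as $\Delta/r_0\ge1+(\Delta-1)L/(L+10T)$, which proves (a).

\subsubsection{Part (b)}
Take $\theta=1/2$, $k=\max\{1,\fl{\Delta/4}\}$ and $\beta=k+\Delta/2$. For $\Delta\ge3$ we have $k\ge\Delta/7$ and $\Delta-\beta\ge\Delta/6$. By (\ref{eq:rec}),
\[
r_{l+1}-\beta\ge\Big(1+\frac k{k+2T}\Big)(r_l-\beta).
\]
Since $r_{L-1}\le\Delta$, iteration and Bernoulli's inequality give
\[
\Delta-r_0\ge(\Delta-\beta)\Big(1-\Big(1+\frac k{k+2T}\Big)^{-(L-1)}\Big)\ge\frac\Delta6\cdot\frac{(L-1)k}{Lk+2T}\ge\frac\Delta6\cdot\frac{(L-1)\Delta}{L\Delta+14T}.
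\]
With (\ref{eq:ends}), this proves (b).

\begin{rem}
Theorem~\ref{thm:hop} allows $U_j$ to depend on $G_j$. So (\ref{eq:rec}) still holds if every receive antenna is told its own incoming gains; only $r^*$ in (\ref{eq:ends}) must be replaced by $\Delta$. With $k=1$ and $\theta=0$ we get
\[
r_0\le1+(\Delta-1)\Big(1+\frac1{1+2T}\Big)^{-(L-1)} .
\]
Deep butterfly networks thus lose a factor approaching $\Delta$ even when local channel estimation is free. The loss comes from having to transport channel information.
\end{rem}

\section{Conclusions}\label{sec:conc}

We have determined, up to universal constants, how much a relay network can lose when its channels are unknown. With equal exponents, the worst-case ratio is $1+\Theta(\Delta\min\{1,L/T\})$. With arbitrary exponents and depth it is $\Theta(\Delta)$. The cut-set bound, which gives the gDoF of all coherent networks and of the noncoherent diamond network, can be loose by a factor of order $T$. The reason is that relays cannot convey many streams without also conveying their fading, and in some networks no later relay can remove it.

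These are extremal results over classes of networks, and they do not give the exact gDoF of each network. The size of the butterfly network is exponential in $L$, and we do not know whether networks of polynomial size can lose as much. We also leave open the sharp dependence on $\kappa$ at bounded depth, and the worst case of $\bar D/D$ when the in-degree is much larger than $T$.

\appendices
\section{Proof of Lemma \ref{lem:entropic}}

\subsection{A Discrete Maximal Inequality}

For a nonnegative function $f$ on $[0,1]\times\Z^m$ and for $v\in\Z^m$, define
\[
\mathcal Mf(v)=\sup_{o\in\Z^m}\int_0^1\sum_{y:\,|y-o-tv|_\infty\le2}f(t,y)\,dt,\qquad\|f\|_q^q=\int_0^1\sum_yf(t,y)^q\,dt .
\]
Fix an integer $R\ge2$, and put $\delta=1/R$. Define a function on $\R^{m+1}$ by
\[
\phi(t,z)=\sum_{y:\,|Rz-y|_\infty\le4}f(t,y)\quad\text{for }0\le t\le1,
\]
and let $\phi=0$ elsewhere. The sum has at most $9^m$ terms, so $\|\phi\|_q^q\le CR^{-m}\|f\|_q^q$. Here $C$ denotes constants that depend only on $m$, $q$ and $\epsilon$.

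Let $|v|_\infty\le R$ and $o\in\Z^m$, and let $s\in\R^m$ satisfy $|Rs-v|_\infty\le1/2$. Consider the region
\[
\Gamma=\{(t,z):0\le t\le1,\ |Rz-o-tRs|_\infty\le1\}.
\]
Its cross sections have volume $(2/R)^m$. If $(t,z)\in\Gamma$ and $|y-o-tv|_\infty\le2$, then $|Rz-y|_\infty\le4$. Hence
\[
\int_\Gamma\phi\ge(2/R)^m\int_0^1\sum_{y:\,|y-o-tv|_\infty\le2}f(t,y)\,dt .
\]
Since $|s|_\infty\le3/2$, the region $\Gamma$ is covered by a bounded number of unit tubes of radius $\delta$ and direction $\omega(s)=(1,s)/|(1,s)|$. Taking the supremum over $o$ gives $\mathcal Mf(v)\le C\phi^*_\delta(\omega(s))$.

As $v$ varies, the cubes $\{s:|Rs-v|_\infty\le1/2\}$ have disjoint interiors, and each has volume $R^{-m}$. On their union, the map $s\mapsto\omega(s)$ is injective and has Jacobian bounded below. Integrating over $s$ and applying (\ref{eq:kakeya}), we get
\[
\sum_{|v|_\infty\le R}\mathcal Mf(v)^q\le CR^m\|\phi^*_\delta\|_q^q\le CR^{m+1-q+\epsilon/2}\|f\|_q^q .
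\]
Put $\alpha=m+1-q+\epsilon$. Summing over dyadic shells in $v$ gives a constant $K$ such that
\begin{equation}\label{eq:discrete}
\sum_{v\in\Z^m}(1+|v|)^{-\alpha}\,\mathcal Mf(v)^q\le K\|f\|_q^q .
\end{equation}

\subsection{Many Blocks}

Now let $f$ be a nonnegative function of $B$ pairs $(t_i,y_i)$. Let $\mathcal M^Bf(v_1,\dots,v_B)$ be the result of applying $\mathcal M$ to each pair in turn. Applying (\ref{eq:discrete}) $B$ times, with Tonelli's theorem, gives
\begin{equation}\label{eq:tensor}
\sum_{v}\Big(\prod_i(1+|v_i|)^{-\alpha}\Big)\,\mathcal M^Bf(v)^q\le K^B\int_{[0,1]^B}\sum_yf(t,y)^q\,dt .
\end{equation}
For real vectors $o_i,u_i$ and $t_i\in[0,1]$, we have $|\fl{o_i+t_iu_i}-\fl{o_i}-t_i\fl{u_i}|_\infty\le2$. Therefore, for all real sequences $o$ and $u$,
\begin{equation}\label{eq:line}
\mathcal M^Bf(\fl u)\ge\int_{[0,1]^B}f(t,\fl{o+tu})\,dt .
\end{equation}

\subsection{Passing to Entropy}

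It is enough to prove (\ref{eq:entropic}) for each value of the side information and then average. So we drop the side information from the notation. Write $y=\fl{o+tu}$. We may assume that $H(y\mid t)$ and $h(t\mid o,u)$ are finite, since otherwise the right side of (\ref{eq:entropic}) is $+\infty$.

Let $\pi(y\mid t)$ be the conditional distribution of $y$ given $t$, chosen to be a probability distribution for every $t$. Set $f(t,y)=\pi(y\mid t)^{1/q}$. The integral on the right of (\ref{eq:tensor}) then equals $1$. So the summands on the left, divided by $K^B$, have total mass at most $1$. Bounding the entropy of $\fl u$ by its cross entropy with these weights gives
\begin{equation}\label{eq:gibbs}
H(\fl u)\le B\log K+\alpha\sum_i\E\log(1+|\fl{u_i}|)-q\,\E\log\mathcal M^Bf(\fl u).
\end{equation}
Apply Jensen's inequality to the integral in (\ref{eq:line}), using the conditional density of $t$ given $(o,u)$. This gives
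\[
\E\log\mathcal M^Bf(\fl u)\ge\E\log f(t,y)+h(t\mid o,u)=-\frac1qH(y\mid t)+h(t\mid o,u).
\]
Substituting into (\ref{eq:gibbs}) proves (\ref{eq:entropic}) with $c=\log K$.

\begin{thebibliography}{99}
\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, 2011.
\bibitem{MH} T. L. Marzetta and B. M. Hochwald, ``Capacity of a mobile multiple-antenna communication link in Rayleigh flat fading,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~1, 1999.
\bibitem{ZT} L. Zheng and D. N. C. Tse, ``Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~2, 2002.
\bibitem{Lap} A. Lapidoth, ``On the high-SNR capacity of noncoherent networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~9, 2005.
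\bibitem{KK} T. Koch and G. Kramer, ``On noncoherent fading relay channels at high signal-to-noise ratio,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~4, 2013.
\bibitem{GY} R. H. Gohary and H. Yanikomeroglu, ``Grassmannian signalling achieves tight bounds on the ergodic high-SNR capacity of the noncoherent MIMO full-duplex relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.
\bibitem{SDmimo} J. Sebastian and S. N. Diggavi, ``Generalized degrees freedom of noncoherent MIMO channels with asymmetric link strengths,'' arXiv:1705.07355.
\bibitem{SDic} J. Sebastian and S. Diggavi, ``On the generalized degrees of freedom of noncoherent interference channel,'' arXiv:1812.03579.
\bibitem{SD} J. Sebastian and S. Diggavi, ``Generalized degrees of freedom of noncoherent diamond networks,'' arXiv:1802.02667.
\bibitem{KSKS} J. Kang, O. Simeone, J. Kang, and S. Shamai, ``Joint signal and channel state information compression for the backhaul of uplink network MIMO systems,'' \emph{IEEE Trans. Wireless Commun.}, vol.~13, no.~3, 2014.
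\bibitem{Song1} Y. Song, H. Xu, K.-K. Wong, G. Caire, and S. Shamai, ``Distributed information bottleneck for a primitive Gaussian diamond MIMO channel,'' arXiv:2305.04559.
\bibitem{Song2} Y. Song, H. Xu, K. Wan, K.-K. Wong, G. Caire, and S. Shamai, ``Achievable rates for a distributed antenna system with no channel state information at the central processor,'' arXiv:2507.19177.
\bibitem{KOE} R. Kolte, A. \"Ozg\"ur, and A. El Gamal, ``Capacity approximations for Gaussian relay networks,'' arXiv:1407.3841.
\bibitem{WO} X. Wu and A. \"Ozg\"ur, ``Cut-set bound is loose for Gaussian relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, 2018.
\bibitem{NNC} S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011.
\bibitem{BGI} R. Bar-Yehuda, O. Goldreich, and A. Itai, ``On the time-complexity of broadcast in multi-hop radio networks: An exponential gap between determinism and randomization,'' \emph{J. Comput. Syst. Sci.}, vol.~45, no.~1, 1992.
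\bibitem{VV} C. S. Vaze and M. K. Varanasi, ``The degrees of freedom regions of MIMO broadcast, interference, and cognitive radio channels with no CSIT,'' arXiv:0909.5424.
\bibitem{DJ} A. G. Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~10, 2016.
\bibitem{GR} B. Green and I. Z. Ruzsa, ``On the arithmetic Kakeya conjecture of Katz and Tao,'' \emph{Period. Math. Hungar.}, vol.~78, 2019.
\bibitem{CCE} E. A. Carlen and D. Cordero-Erausquin, ``Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities,'' \emph{Geom. Funct. Anal.}, vol.~19, 2009.
\bibitem{Kak} ``Mixed-norm estimates for directional operators and rough singular integrals with variable kernels,'' preprint, arXiv:2612.46930.
\bibitem{Drury} S. W. Drury, ``$L^p$ estimates for the X-ray transform,'' \emph{Illinois J. Math.}, vol.~27, 1983.
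\bibitem{Wolff} T. Wolff, ``An improved bound for Kakeya type maximal functions,'' \emph{Rev. Mat. Iberoamericana}, vol.~11, 1995.
\end{thebibliography}

\end{document}
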